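\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\cl}[1]{\langle #1\rangle_q}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{dem}{\noindent\textit{Proof:} }{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{Graded sum formulas for the Soergel calculus\\ of an arbitrary Coxeter system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the graded cell modules $\Delta(v)$ of the Soergel calculus of any Coxeter
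system, for any realization over any field. We show that the cokernel of the bilinear form on
$\Delta(v)$ is filtered by twisted cell modules, one for each reflection $t$ with $tv>v$, reduced
modulo the root $\alpha_t$. This gives a cancellation free graded Jantzen sum formula, valid in
every regular direction. We also show that the radical of the form modulo $\alpha_t$ is the
reduction of $\Delta(tv)[l(tv)-l(v)]$ if and only if no other such reflection has a root
proportional to $\alpha_t$. In type $\tilde A_1$ this confirms an expectation of Hern\'andez Caro
and Ryom-Hansen. Finally, we prove that their sum formula holds at all $u\ge v$ exactly when
$\Delta(v)$ is multiplicity free. It fails for every irreducible Coxeter system of rank at least three.
\end{abstract}

\section{Introduction}

The simple modules of a cellular algebra, in the sense of Graham and Lehrer \cite{GL}, are
obtained from its cell modules by dividing out the radicals of certain bilinear forms. When the
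algebra comes with a deformation, the orders of vanishing of these forms define Jantzen
filtrations, and a sum formula expresses the sum of their terms through known modules. For a
graded cellular algebra \cite{HM} one would like such a formula to remember the grading.

\medskip
Soergel calculus \cite{EW} is an important source of graded cellular algebras. Let $(W,S)$ be a
Coxeter system with a realization $\h$ over a field $\Bbbk$, and let $R=S(\h^*)$. Every finite
Bruhat ideal $W_0\subseteq W$ gives a graded cellular $R$-algebra with cell modules $\Delta(v)$,
$v\in W_0$. The graded decomposition numbers of the specializations
$\Delta(v)_\Bbbk=\Bbbk\otimes_R\Delta(v)$ include the Kazhdan--Lusztig and the
$p$-Kazhdan--Lusztig polynomials. A regular direction in $\h$ defines a Jantzen filtration
$\Delta(v)_\Bbbk\supseteq J^1(v)\supseteq J^2(v)\supseteq\cdots$. We write $T(v)$ for the set of
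reflections $t$ such that $v<tv\in W_0$.

\medskip
Ungraded sum formulas for these modules were found by Ryom-Hansen \cite{RH}, under some
restrictions on the realization. Hern\'andez Caro and Ryom-Hansen \cite{HR} obtained a graded
formula in type $\tilde A_1$, for the dual geometric realization over $\mathbb C$. By
diagonalizing the forms with Jones--Wenzl idempotents they showed that
\begin{equation}\label{old}
\sum_{k>0}\cl{J^k(v)}=\sum_{t\in T(v)}\cl{\Delta(tv)_\Bbbk[l(tv)-l(v)]}
\end{equation}
in the graded Grothendieck group, where $[\cdot]$ is the grading shift. They also matched the term
of $t$ with the class of the submodule on which the form is divisible by the root $\alpha_t$, and
left open whether this comes from an isomorphism of modules. In this paper we treat both
statements for all Coxeter systems, realizations and fields.

\medskip
Our first result answers the question about modules. Let $\Delta^\alpha(v)\subseteq\Delta(v)$
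consist of the vectors whose products with all of $\Delta(v)$ are divisible by $\alpha$. For
$t\in T(v)$ and $\alpha=\alpha_t$, Theorem \ref{radical} gives an isomorphism of graded modules
\begin{equation}\label{introiso}
\Delta^{\alpha}(v)/\alpha\Delta(v)\;\cong\;\bigl(\Delta(tv)/\alpha\Delta(tv)\bigr)[l(tv)-l(v)]
\end{equation}
if and only if no other element of $T(v)$ has a root proportional to $\alpha$. This condition
always holds in the dual geometric realization of any Coxeter system. Specializing
\eqref{introiso} to $\Bbbk$ gives the isomorphism expected in \cite{HR}.

\medskip
Our second and main result is a graded sum formula that needs no such condition. It reads
\begin{equation}\label{new}
\sum_{k>0}\cl{J^k(v)[1-2k]}\;=\;\sum_{t\in T(v)}\cl{\Delta^{(t)}(tv)_\Bbbk}
\;=\;\sum_{v<u\in W_0}\frac{\widetilde R_{v,u}(q^{-1}-q)}{q^{-1}-q}\,\cl{\Delta(u)_\Bbbk}.
\end{equation}
Here $\Delta^{(t)}(tv)$ is a \emph{twisted cell module}, a graded lattice between $\Delta(tv)$ and
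its dual, and $\widetilde R_{v,u}$ is the usual renormalized $R$-polynomial. The first equality
holds at module level, in the sense that its two sides list the subquotients of two filtrations of
one module, see Theorem \ref{sum}. At $q=1$ it becomes the ungraded sum formula.

\medskip
The shifts on the left of \eqref{new} differ from those of \eqref{old}, and our third result
shows that \eqref{old} itself cannot be kept. By Theorem \ref{char} it holds at all $u\ge v$ if
and only if $\Delta(v)_\Bbbk$ is multiplicity free. When the roots are pairwise non-proportional,
this is also the exact range in which the forms can be diagonalized over $R$, and \eqref{old}
holds throughout $W$ precisely when all components of $(W,S)$ have rank at most two. In
Theorem \ref{positive} we show that the error in \eqref{old} is $q^2-1$ times the class of a
module. This last statement has a hypothesis on $\h$, which is satisfied by the dual geometric
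realizations and by Kac--Moody realizations in every characteristic.

\medskip
Several of our tools have precursors. The idea of proving a sum formula by factoring the form
through twisted modules is due to Andersen and Lauritzen \cite{AL}, for ungraded Verma modules.
Reflection orders and twisted Bruhat orders are due to Dyer \cite{Dy2,Dy3}. For reflection
faithful realizations the corresponding filtrations of Soergel bimodules were constructed by Gobet
\cite{Go}, following Soergel \cite{So}. We extend the filtrations we need to all realizations, by
localizing at a root and lifting the resulting reflection subgroup to characteristic zero.
Embeddings between specialized cell modules over $\mathbb R$ were found by Plaza \cite{Pl}. The
map behind \eqref{introiso} is dual to the edge map of a Braden--MacPherson sheaf whenever the
moment graph description \cite{BM,Fi1} applies, but our construction does not use that
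description. Note also that the filtration $J^k(v)$ can depend on the direction, as Williamson
discovered \cite{Wi}, whereas the right hand side of \eqref{new} does not.

\medskip
The paper is organized as follows. In section \ref{calculus} we fix notation and describe the cell
modules in terms of bimodules. In section \ref{twisted} we construct the twisted cell modules. In
section \ref{iso} we compare neighbouring twists and prove \eqref{introiso}. In section
\ref{jantzen} we prove \eqref{new} and study the error in \eqref{old}. In section \ref{bruhat} we
determine where this error vanishes.

\section{Soergel calculus and its cell modules}\label{calculus}

Let $(W,S)$ be a Coxeter system with $S$ finite, with reflections $T$, length function $l$ and
Bruhat order $\le$. Set $N(x)=\{t\in T\mid tx<x\}$. Let $\h$ be a realization over a field
$\Bbbk$, with simple roots $\alpha_s$ and coroots $\alpha_s^\vee$. We make only the standing
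assumptions of Soergel calculus, see \cite{EW,Ha}: the realization is balanced, Demazure
surjectivity holds, and if $ss'$ has finite order $m$ then the two-coloured quantum binomial
coefficients with entries $m$ and $k$ vanish for $0<k<m$. The action of $W$ need not be faithful.

Let $R=S(\h^*)$, with $\h^*$ in degree $2$, and let $Q$ be its fraction field. For $t=xsx^{-1}$
the root $\alpha_t=x\alpha_s$ is well defined up to a unit. We have $t(f)\equiv f \bmod\alpha_t$
for $f\in R$, and there is $\delta_t\in\h^*$ with $\delta_t-t\delta_t=\alpha_t$, so that
$R=R^t\oplus\delta_tR^t$. For a graded $R$-module $X$ we set $X[k]_i=X_{i-k}$,
$X/\alpha=X/\alpha X$ and $X_\Bbbk=\Bbbk\otimes_RX$. Graded ranks and dimensions are written
$\rk_q$ and $\dim_q$. Linearity over $R$ always refers to the left action.

\medskip
We work in Abe's bimodule model of the diagrammatic category \cite{Ab1,Ab2}. Let
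$B_t=R\otimes_{R^t}R[-1]$, and for an expression $\un w=s_1\cdots s_n$ let
$B_{\un w}=B_{s_1}\cdots B_{s_n}$, the tensor product over $R$. For $e\in\{0,1\}^n$ put
$w_i(e)=s_1^{e_1}\cdots s_i^{e_i}$, and say that $e$ \emph{ends at} $w_n(e)$. We view
$f_0\otimes\cdots\otimes f_n\in B_{\un w}$ as the function
\begin{equation}\label{function}
e\longmapsto f_0\cdot w_1(e)(f_1)\cdots w_n(e)(f_n).
\end{equation}
By induction on $n$, an $R$-basis of $B_{\un w}$ is given by the squarefree monomials in the functions
\begin{equation}\label{chi}
\chi_i(e)=w_{i-1}(e)(\delta_{s_i})-w_i(e)(\delta_{s_i})=e_i\,w_{i-1}(e)(\alpha_{s_i}).
\end{equation}
The monomial $\prod_{i\in K}\chi_i$ is nonzero at $e$ exactly when $e_i=1$ for all $i\in K$. This
triangularity shows that \eqref{function} identifies $Q\otimes_RB_{\un w}$ with the space of all
$Q$-valued functions. It also shows that an element of $B_{\un w}$ vanishing away from
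$\one=(1,\dots,1)$ is a multiple of $\chi_1\cdots\chi_n$.

For $M=B_{\un w}$ we thus have $Q\otimes_RM=\bigoplus_{x\in W}M_Q^x$, where $M_Q^x$ consists of the
functions on the $e$ that end at $x$. On $M_Q^x$ we have $mf=x(f)m$. Morphisms are the bimodule
maps that respect these decompositions, and \emph{Soergel bimodules} are the summands of finite
sums of shifts of the $B_{\un w}$. We write $m_x$ for the component of $m$ in $M_Q^x$. The
\emph{support} of $m$, or of $M$, is the set of $x$ with nonzero component, and $M_I$ is the set
of $m\in M$ supported in $I\subseteq W$. For a Soergel bimodule $M$ we define
\begin{equation}
\Delta_M(x)=\{m_x\mid m\in M_{\le x}\}[l(x)]\;\subseteq\;\nabla_M(x)=\{m_x\mid m\in M\}[l(x)].
\end{equation}
Both are additive functors of $M$.

Fix a reduced expression $\un x$ for each $x\in W$. If $e$ ends at $x$, let
$LL_e:B_{\un w}\to B_{\un x}$ be its light leaf, and let $*$ be the duality given by flipping
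diagrams. We use the following results from \cite[sections 3--5]{Ab1}.

\begin{theorem}\label{abe}
Let $M=B_{\un w}$ and let $e$ run over the sequences that end at $x$.
\begin{description}
\item[a)] $\nabla_M(x)$ is graded free, and the maps $m_x\mapsto LL_e(m)(\one)$ form a basis of its dual.
\item[b)] The elements $LL_e^*(1\otimes\cdots\otimes1)_x$ form a basis of $\Delta_M(x)$.
\item[c)] The double leaves $LL_e^*\circ LL_{e'}$, for varying $x$, form bases of the morphism spaces.
\item[d)] Soergel bimodules have the Krull--Schmidt property. Up to shift, the indecomposable ones
are the $B_z$, $z\in W$, where $B_{\un z}$ is the sum of $B_z$ and of shifts of $B_y$'s with $y<z$.
\end{description}
The same holds if $\Bbbk$ is replaced by a complete discrete valuation ring.
\end{theorem}

Thus, if $M$ is a sum of $B_{\un w}$'s, then $\Delta_M(x)$ is the graded cell module of
$\operatorname{End}(M)$. Pairing the bases in a) and b) gives the coefficient of the identity in
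$LL_e\circ LL_{e'}^*$ modulo lower terms, which is the symmetric cellular form
$\langle\cdot,\cdot\rangle$. So $\nabla_M(x)$ is the dual of $\Delta_M(x)$, a morphism $\varphi$
acts on $\nabla$ as the transpose of $\varphi^*$, and the inclusion
$\Delta_M(x)\subseteq\nabla_M(x)$ is the map defined by the form.

\medskip
We now fix a finite Bruhat ideal $W_0$ and put $B=\bigoplus_{z\in W_0}B_{\un z}$ and
$\A=\operatorname{End}(B)$. We omit the subscript $M$ when $M=B$. All the maps constructed below
are natural in $M$, for $M$ supported in $W_0$. They are therefore $\A$-linear for $M=B$, and they
apply equally to the algebras $\operatorname{End}(B_{\un w})$. We set
\[
T_0=\bigcup_{x\in W_0}N(x),\qquad T(v)=\{t\mid v<tv\in W_0\},\qquad T(v,z)=\{t\mid v<tv\le z\}.
\]

Up to shift, the graded simple $\A_\Bbbk$-modules are the images $L(z)$ of
$\Delta(z)_\Bbbk\to\nabla(z)_\Bbbk$, for $z\in W_0$. We write $\cl X$ for the class of a finite
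dimensional graded module, with $\cl{X[1]}=q\cl X$. The coefficient of $\cl{L(z)}$ in $\cl X$ is
$\dim_q\varepsilon_zX$, where $\varepsilon_z\in\A$ is a projection onto $B_z\subseteq B_{\un z}$.
In particular, the graded decomposition numbers are $h_{x,z}=\rk_q\Delta_{B_z}(x)$. The image of
$\varepsilon_z^*$ is again isomorphic to $B_z$, and so $\rk_q\nabla_{B_z}(x)=h_{x,z}(q^{-1})$.
Since $B_{\un z}$ lives in the degrees $-l(z)+2\mathbb N$ and is one-dimensional in degree $-l(z)$,
we get
\begin{equation}\label{degree}
h_{x,z}\in q^{l(z)-l(x)}\bigl(c+q^{-2}\,\mathbb N[q^{-2}]\bigr)\quad\text{with } c\in\{0,1\}.
\end{equation}

\section{Twisted cell modules}\label{twisted}

The \emph{Bruhat graph} has vertex set $W$ and edges $\{x,tx\}$ for $t\in T$. We call an
orientation of it \emph{good} if for each $s\in S$ there is a total order on $W$ in which all
arrows point upwards and in which $x$ and $xs$ are adjacent for all $x$. The arrows with both ends
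in a given set $\Sigma\subseteq W$ then generate a partial order $\preceq_\Sigma$ on $\Sigma$.

To construct good orientations we use an auxiliary real root system, unrelated to $\h$. Let $V$ be
a real vector space with a non-degenerate symmetric form and linearly independent vectors
$\beta_s$ such that $(\beta_s,\beta_{s'})=-2\cos(\pi/m_{ss'})$. Let $\beta_t$ be the positive root
of $t\in T$, and fix $\rho\in V$ with $(\rho,\beta_s)>0$ for all $s$. Call $\eta\in V$
\emph{generic} if it is orthogonal to no root. In that case we orient the edge $x<tx$ towards $tx$
if $(\eta,\beta_t)>0$, and towards $x$ otherwise. For any $\lambda,\eta\in V$, the function
$H_{\lambda,\eta}(x)=-(x\lambda,\eta)$ satisfies
\begin{equation}\label{height}
H_{\lambda,\eta}(tx)-H_{\lambda,\eta}(x)=(\lambda,\beta_{x^{-1}tx})\,(\eta,\beta_t)\qquad\text{if } x<tx.
\end{equation}

We recall some facts from \cite{Dy1}. A subgroup $W'$ generated by a set $T'\subseteq T$ is a
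Coxeter group on $S'=\{r\in T\mid N(r)\cap W'=\{r\}\}$. Its reflections are the elements of
$T\cap W'$, and each of them is $W'$-conjugate to an element of $T'$. Every coset $W'x$ contains a
unique \emph{distinguished} element $x$ with $N(x)\cap W'=\emptyset$. For this $x$ and $u\in W'$,
the set $N(ux)\cap W'=N(u)\cap W'$ is the inversion set of $u$ in $(W',S')$. In particular
$u\mapsto ux$ preserves the orientation defined by $\eta$.

\begin{lemma}\label{good}
For generic $\eta$, the orientation induced on any reflection subgroup $(W',S')$ is good.
\end{lemma}
\begin{dem}
Let $r\in S'$ and $\lambda=\rho+r\rho$. Then $r\lambda=\lambda$, and $(\lambda,\beta_t)>0$ for all
other reflections $t\in W'$, since $r\beta_t$ is positive. By \eqref{height}, $H_{\lambda,\eta}$ is
constant on the cosets $\{u,ur\}$ and increases strictly along all other arrows in $W'$. Order the
cosets by its values, breaking ties arbitrarily, and order each coset by its arrow.
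\end{dem}

Fix a good orientation. Let $M$ be a free module of finite rank over $R$, or over a localization of
$R$, with a decomposition $Q\otimes M=\bigoplus_xM_Q^x$ and support $\Sigma$. We call a basis
$\bigsqcup_{x\in\Sigma}\mathcal B_x$ of $M$ \emph{adapted} if $|\mathcal B_x|=\dim M_Q^x$ and the
elements of $\mathcal B_x$ are supported in $\{y\mid y\preceq_\Sigma x\}$. In that case
\begin{equation}\label{ideal}
\textstyle\bigsqcup_{x\in I}\mathcal B_x\ \text{ is a basis of } M_I\text{, for every ideal $I$ of }(\Sigma,\preceq_\Sigma),
\end{equation}
because it spans a direct summand of $M$ that lies in $M_I$ and has the same rank.

In the next two Lemmas we allow $\Bbbk$ to be any Noetherian normal domain, and of the standing
assumptions we keep only Demazure surjectivity. The arguments are modelled on \cite{So}.

\begin{lemma}\label{localglobal}
Suppose that $R_\p\otimes_RB_{\un w}$ has an adapted basis for all $\un w$ and all primes $\p$ of
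height one. Then every $B_{\un w}$ has an adapted basis.
\end{lemma}
\begin{dem}
The claim is trivial for the empty expression. Suppose that $M=B_{\un w}$ has an adapted basis, and
let $M'=MB_s$ have support $\Sigma$. Each total order refining $\preceq_\Sigma$ gives a filtration
of $M'$ by the $M'_I$, with $I$ an initial segment. Its subquotient at $x$ is a lattice in $(M')^x_Q$.

First take an order in which the cosets $\{x,xs\}$ are intervals. If $I$ is an initial segment with
$Is=I$, then $M'_I=M_IB_s$, since $M_IB_s$ is supported in $I$ and $(M/M_I)B_s$ is torsion free and
supported outside $I$. So the subquotient of $M'$ at $\{x,xs\}$ is $PB_s$, where $P$ is the
corresponding subquotient of $M$. By \eqref{ideal}, $P$ is free. The map
$n\otimes f\mapsto(x(f)n,\,xs(f)n)$ identifies $P\otimes_{R^s}R$ with
\[
\{(a,b)\in P\oplus P\mid a-b\in x(\alpha_s)P\},
\]
where $a$ and $b$ are the components at $x$ and $xs$. Hence
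\begin{equation}\label{step}
\text{the subquotients of $M'$ at the lower and upper element of $\{x,xs\}$ are $P[1]$ and $P[-1]$.}
\end{equation}
In particular they are free.

Any two total refinements of $\preceq_\Sigma$ are connected by swaps of adjacent incomparable
elements $x,y$. Suppose that the subquotients are free before such a swap. Then the subquotient
$P'\subseteq (M')_Q^x\oplus (M')_Q^y$ at $\{x,y\}$ is free. By the hypothesis and \eqref{ideal}, the
two projections preserve $P'_\p$ for every $\p$ of height one. Since $R$ is normal we have
$P'=\bigcap_\p P'_\p$, and so they preserve $P'$. The swap therefore changes neither lattice.

Thus the lattice at $x$ is free and independent of the total order. Using an order in which
$\{y\preceq_\Sigma x\}$ is an initial segment, we lift a basis of it to a set $\mathcal B_x$
supported in that segment. The union of the $\mathcal B_x$ is a basis of $M'$, as any one of the
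filtrations shows.
\end{dem}

Let $R_x$ be the bimodule $R$ with right action twisted by $x$, and with support $\{x\}$.

\begin{lemma}\label{local}
Let $\p$ be a prime of height one and let $W'$ be generated by $T'=\{t\mid\alpha_t\in\p\}$. Then
$T\cap W'=T'$. Moreover $R_\p\otimes_RB_{\un w}$ is, compatibly with supports, a direct sum of bimodules
\begin{equation}\label{summand}
R_\p\otimes_RB_{r_1}\cdots B_{r_k}R_x\qquad\text{with } r_i\in S'\text{ and $x$ distinguished.}
\end{equation}
If $\un w$ is reduced, then for one of the summands $r_1\cdots r_k$ is reduced in $W'$ and $r_1\cdots r_kx=w$.
\end{lemma}
\begin{dem}
The group $W'$ preserves $\p$ and acts trivially on $R/\p$. So $T'$ is stable under conjugation by
$W'$, which gives $T\cap W'=T'$. Now multiply \eqref{summand} by $B_s$, and use $R_xB_s\cong B_tR_x$
with $t=xsx^{-1}$. The sets $N(x)$ and $N(xs)$ differ only in $t$.

If $t\in T'$, then $N(t)\cap W'=N(tx)\cap W'=\{t\}$. Hence $t\in S'$, and the product is again of the
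form \eqref{summand}. If $t\notin T'$, then $xs$ is distinguished. The function
$e\mapsto r_1^{e_1}\cdots r_k^{e_k}(\alpha_t)$ takes its values in $R_\p^\times$, so it satisfies a
polynomial over $R_\p$ with unit constant term. It is therefore a unit in the ring of functions
$R_\p\otimes_RB_{r_1}\cdots B_{r_k}B_t$. By \eqref{chi} this ring contains the idempotent
$e\mapsto e_{k+1}$, which splits the product into the bimodules \eqref{summand} for $x$ and for $xs$.

For the last claim, follow the summand for which $r_1\cdots r_kx$ is the product of the letters read
so far. The number $k$ increases once for each element of $N(w)\cap W'$.
\end{dem}

We return to the field $\Bbbk$ and the standing assumptions.

\begin{theorem}\label{adapted}
For the orientation given by any generic $\eta$, every $B_{\un w}$ has an adapted basis.
\end{theorem}
\begin{dem}
\textbf{Step 1.} Suppose, in the setting of the two Lemmas, that distinct reflections have
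non-proportional roots. Roots are prime elements of $R$, so $|T'|\le1$ in Lemma \ref{local}. Each
summand \eqref{summand} is then a lattice over a discrete valuation ring, supported on a vertex or
an edge. A basis of the part supported at the source of the arrow extends to an adapted basis. By
Lemma \ref{localglobal}, adapted bases exist in this case for every good orientation.

\medskip\noindent
\textbf{Step 2.} For our realization $\h$, let $r\ne r'$ be reflections with proportional roots, and
suppose that $rr'$ has finite order. We claim that $\Bbbk$ has characteristic $p>0$ and that this
order is a power of $p$.

The element $rr'$ acts trivially on $\Bbbk\alpha_r$ and on $\h^*/\Bbbk\alpha_r$, so it is unipotent.
A finite group generated by two reflections is conjugate into a finite standard parabolic subgroup
of rank two. Hence $rr'$ is conjugate to some $(ss')^k$, where $s,s'\in S$ and $m=m_{ss'}<\infty$.
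Choose $\zeta\in\overline\Bbbk$ with $\alpha_s^\vee(\alpha_{s'})\alpha_{s'}^\vee(\alpha_s)=2+\zeta+\zeta^{-1}$.
If $\alpha_s$ and $\alpha_{s'}$ are proportional then $\zeta=1$, and otherwise $\zeta$ is an
eigenvalue of $ss'$ on their span. In both cases $\zeta^k=1$.

The product of the two colourings of a quantum binomial coefficient is, up to a power of $\zeta$, the
square of the Gaussian binomial coefficient at $\zeta$. So $\binom mj_\zeta=0$ for $0<j<m$, and the
$q$-binomial theorem gives $\prod_{i=0}^{m-1}(Y-\zeta^i)=Y^m-1$. The order of $\zeta$ is therefore $m$
in characteristic zero, and the prime-to-$p$ part of $m$ in characteristic $p$. As it divides $k$,
the claim follows.

\medskip\noindent
\textbf{Step 3.} By the two Lemmas it suffices to find an adapted basis of $B_{r_1}\cdots B_{r_k}$,
for $r_i\in S'$ as in \eqref{summand} and $k>0$. Let $W''$ be the reflection subgroup with Coxeter
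generators $S''=\{r_1,\dots,r_k\}$. We may rescale its simple roots so that all are equal to one
generator $\alpha$ of $\p$. Then
\begin{equation}\label{degenerate}
\chi_i(e)=(-1)^{e_1+\cdots+e_{i-1}}e_i\,\alpha.
\end{equation}
We lift this to a situation covered by Step 1. For each pair of distinct $r,r'\in S''$, taken in one
fixed order, let $m$ be the order of $rr'$, let $\zeta_{rr'}=\exp(2\pi\sqrt{-1}/m)$, which is $1$ for
$m=\infty$, and let $c_{rr'}$ be a variable. The ring $\mathcal O=\mathbb Z[\zeta_{rr'}][c_{rr'}^{\pm1}]$
generated by all of these is a Noetherian normal domain. Put
\[
a_{rr}=2,\qquad a_{rr'}=c_{rr'}(1+\zeta_{rr'}),\qquad a_{r'r}=c_{rr'}^{-1}(1+\zeta_{rr'}^{-1}).
\]
On the free $\mathcal O$-module with basis $\{\tilde\alpha_r,\omega_r\mid r\in S''\}$ define coroots by
$\tilde\alpha_r^\vee(\tilde\alpha_{r'})=a_{rr'}$, $\tilde\alpha_r^\vee(\omega_r)=1$ and
$\tilde\alpha_r^\vee(\omega_{r'})=0$ for $r'\neq r$. We have $a_{rr'}a_{r'r}=4\cos^2(\pi/m)$, and both
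factors vanish if $m=2$. So we obtain a Demazure surjective representation of $W''$. The substitution
$c_{rr'}\mapsto-\exp(-\pi\sqrt{-1}/m)$ turns $(a_{rr'})$ into the Cartan matrix of the geometric
representation, and hence distinct reflections have non-proportional roots. By Step 1 and Lemma
\ref{good}, the bimodule $\tilde B$ of the word $r_1\cdots r_k$ for this representation has an adapted basis.

By Step 2 there is a homomorphism $\theta:\mathcal O\to\Bbbk$ sending all $\zeta_{rr'}$ and $c_{rr'}$
to $1$. Extend it to the polynomial rings by $\tilde\alpha_r\mapsto\alpha$ and $\omega_r\mapsto0$.
Since $\theta(a_{rr'})=2$ for all $r,r'$, we have $\theta(r\beta)=-\theta(\beta)$ for $\beta$ in the
span of the $\tilde\alpha_{r'}$. So $\theta$ takes the functions \eqref{chi} for $\tilde B$ to the
functions \eqref{degenerate}. It therefore takes one basis of $\tilde B$, and hence every basis, to a
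basis of $B_{r_1}\cdots B_{r_k}$. It does not enlarge supports, so an adapted basis goes to an adapted basis.
\end{dem}

Choose $\rho'\in V$ with $(\rho',\beta_s)>0$ for all $s$, such that the numbers
$\kappa(t)=(\rho,\beta_t)/(\rho',\beta_t)$, $t\in T$, are distinct. They define a reflection order on
$T$ in the sense of \cite{Dy2}. Write $T_0=\{t_1,\dots,t_\nu\}$ with
$\kappa(t_1)<\cdots<\kappa(t_\nu)$. For $0\le i\le\nu$ choose a generic $\eta_i\in\rho+\mathbb R\rho'$
such that $(\eta_i,\beta_{t_j})<0$ exactly when $j\le i$. Let $\preceq_i$ be the resulting order
$\preceq_{W_0}$. Then $\preceq_0$ is the Bruhat order and $\preceq_\nu$ is its opposite.

\begin{definition}
Let $M$ be a Soergel bimodule supported in $W_0$ and let $x\in W_0$. Let $\pi_x^i$ be the product of
the $\alpha_{t_j}$ with $j\le i$ and $t_j\in N(x)$. Inside $M_Q^x$ we set
\[
\Gamma^i_M(x)=\{m_x\mid m\in M_{\preceq_ix}\},\qquad \Delta_M^{(i)}(x)=(\pi^i_x)^{-1}\,\Gamma_M^i(x)[l(x)].
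\]
We call $\Delta_M^{(i)}(x)$ a twisted cell module, and also denote it by $\Delta_M^{(t)}(x)$ if $t=t_i$.
\end{definition}

These are additive functors of $M$. By Theorem \ref{adapted} and \eqref{ideal} they are graded free,
and $\Gamma_M^i(x)=\{m_x\mid m\in M_I\}$ for every $\preceq_i$-ideal $I$ in which $x$ is maximal. If
$M=B_{\un w}$ and $MB_s$ is supported in $W_0$, then \eqref{step} gives, for $x$ in that support,
\begin{equation}\label{recursion}
\rk_q\Gamma^i_{MB_s}(x)=q^{\pm1}\bigl(\rk_q\Gamma^i_M(x)+\rk_q\Gamma^i_M(xs)\bigr),
\end{equation}
where the sign is $+$ exactly when $x\prec_ixs$.

\section{Isomorphism Theorems}\label{iso}

The twisted cell modules factor the bilinear form into steps, each of which involves one reflection.

\begin{theorem}\label{wall}
Let $M$ be supported in $W_0$ and let $v\in W_0$.
\begin{description}
\item[a)] We have $\Delta_M(v)=\Delta_M^{(0)}(v)\subseteq\Delta_M^{(1)}(v)\subseteq\cdots\subseteq\Delta_M^{(\nu)}(v)=\nabla_M(v)$.
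\item[b)] Let $t=t_i$. If $t\notin T(v)$, the $i$'th inclusion is an equality. If $t\in T(v)$, there
is a natural graded isomorphism
\[
\Delta_M^{(i)}(v)/\Delta_M^{(i-1)}(v)\cong\bigl(\Delta_M^{(t)}(tv)/\alpha_t\bigr)[-1].
\]
\end{description}
\end{theorem}
\begin{dem}
By additivity we may assume that $M=B_{\un w}$. Let $t=t_i$, and let $x\in W_0$ satisfy $x<tx$. The
vector $\eta=\rho-\kappa(t)\rho'$ is orthogonal to $\beta_t$ and to no other positive root. By
\eqref{height}, $H=H_{\rho,\eta}$ is constant on the edges $\{y,ty\}$ and increases strictly along all
other arrows in $W_0$, for both $\eta_{i-1}$ and $\eta_i$. Hence
\[
I'=\{y\in W_0\mid H(y)<H(x)\}\qquad\text{and}\qquad I=I'\cup(\{x,tx\}\cap W_0)
\]
are ideals for both orders. Consider the bimodule $P=M_I/M_{I'}\subseteq M_Q^x\oplus M_Q^{tx}$. If
$tx\notin W_0$, then $\Gamma_M^{i-1}(x)=P=\Gamma_M^i(x)$ and the twisted modules at $x$ agree. Suppose
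that $tx\in W_0$. Since $x\prec_{i-1}tx$ and $tx\prec_ix$, we have
\[
P\cap M_Q^x=\Gamma_M^{i-1}(x),\quad \operatorname{pr}_xP=\Gamma_M^{i}(x),\quad
P\cap M_Q^{tx}=\Gamma_M^{i}(tx),\quad \operatorname{pr}_{tx}P=\Gamma_M^{i-1}(tx).
\]
Dividing $P$ by the sum of the two intersections gives a natural graded isomorphism
\begin{equation}\label{goursat}
\Gamma_M^{i}(x)/\Gamma_M^{i-1}(x)\cong\Gamma_M^{i-1}(tx)/\Gamma_M^{i}(tx).
\end{equation}

We claim that
\begin{equation}\label{alpha}
\Gamma_M^{i}(tx)=\alpha_t\,\Gamma_M^{i-1}(tx).
\end{equation}
For $n\in P$, the element $\delta_tn-n\,x^{-1}(\delta_t)$ has the components $0$ and $\alpha_tn_{tx}$.
This proves the inclusion $\supseteq$. It remains to show that
$\rk_q\Gamma_M^i(y)=q^2\rk_q\Gamma_M^{i-1}(y)$ whenever $ty<y$. For the empty expression both sides
are zero. We pass from $M$ to $MB_s$ by \eqref{recursion}. If $ty\ne ys$, then $tys<ys$ and the edge
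$\{y,ys\}$ keeps its orientation, so the induction hypothesis applies to both terms. If $ty=ys$, then
the sum in \eqref{recursion} is, for both orders, the graded rank of the subquotient $P$ at
$\{ty,y\}$, while the factor in front changes from $q^{-1}$ to $q$. This proves \eqref{alpha}. As
$\pi^i_{tx}=\alpha_t\pi^{i-1}_{tx}$, we get $\Delta_M^{(i)}(tx)=\Delta_M^{(i-1)}(tx)$.

Next we compute the shift. Let $\sigma(y)=\sum_{r\in N(y)}\sgn(\eta,\beta_r)$, with $\sgn0=0$. Then
$\sigma(ys)-\sigma(y)=\sgn(\eta,y\beta_s)$ for all $y\in W$ and $s\in S$. Since $t\eta=\eta$, the
difference $\sigma(ty)-\sigma(y)$ is independent of $y$, and replacing $y$ by $ty$ shows that it is
zero. Therefore
\[
l(x)-\deg\pi_x^{i-1}=\sigma(x),\qquad l(tx)-\deg\pi_{tx}^{i-1}=\sigma(tx)+1=\sigma(x)+1.
\]
As $\pi^i_x=\pi_x^{i-1}$, equations \eqref{goursat} and \eqref{alpha} now give \textbf{b)} and the
inclusions in \textbf{a)}.

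The equality $\Delta_M^{(0)}(v)=\Delta_M(v)$ holds by definition. If $m\in M_{\ge v}$, then each
$LL_e(m)\in B_{\un v}$ vanishes away from $\one$. It is thus a multiple of $\chi_1\cdots\chi_{l(v)}$,
whose value at $\one$ is $\pi_v^\nu$ up to a unit. By Theorem \ref{abe}\,a) we get
$\Delta_M^{(\nu)}(v)\subseteq\nabla_M(v)$. By \eqref{recursion}, the substitution $q\mapsto q^{-1}$
exchanges $\rk_q\Gamma^0_M(v)$ and $\rk_q\Gamma^\nu_M(v)$, and hence also $\rk_q\Delta_M(v)$ and
$\rk_q\Delta_M^{(\nu)}(v)$. So $\Delta_M^{(\nu)}(v)$ and $\nabla_M(v)$ have the same graded rank, and
they are equal.
\end{dem}

Multiplying the determinants of the inclusions we recover the determinant formula of \cite{RH}, up
to a scalar, for every realization.

\begin{corollary}\label{det}
Up to a nonzero scalar, $\Delta_M(v)\subseteq\nabla_M(v)$ has determinant
$\prod_{t\in T(v)}\alpha_t^{\rk\Delta_M(tv)}$.
\end{corollary}

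We next construct homomorphisms between the untwisted modules.

\begin{theorem}\label{embedding}
Let $t\in T(v)$ and $d=l(tv)-l(v)$. There are natural graded homomorphisms
\[
\psi_t:\nabla_M(v)\to\bigl(\nabla_M(tv)/\alpha_t\bigr)[-d],\qquad
\iota_t:\bigl(\Delta_M(tv)/\alpha_t\bigr)[d]\to\Delta_M(v)/\alpha_t.
\]
The map $\psi_t$ is surjective and vanishes on $\Delta_M(v)$. The map $\iota_t$ is split injective
over $R$, and its image is killed by $\Delta_M(v)/\alpha_t\to\nabla_M(v)/\alpha_t$. The same holds
over a complete discrete valuation ring.
\end{theorem}
\begin{dem}
Natural maps extend to sums and summands, so let $M=B_{\un w}$. We wish to define
$\psi_t(m_v)=m_{tv}$, and must show that $m_v=0$ implies $m_{tv}\in\alpha_t\nabla_M(tv)$.

Let $\un y=s_1\cdots s_n$ be the chosen reduced expression of $y=tv$. By the strong exchange property
there is an $i$ with $t=s_1\cdots s_i\cdots s_1$. Let $e'$ be the sequence with a single zero, in
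position $i$. Its $j$'th partial product is $s_1\cdots s_j$ for $j<i$ and $ts_1\cdots s_j$ for
$j\ge i$. So $e'$ ends at $v$, and \eqref{function} shows that $b(\one)\equiv b(e')\bmod\alpha_t$ for
all $b\in B_{\un y}$. If $m_v=0$ and $LL_e:M\to B_{\un y}$ is any light leaf, then $LL_e(m)(e')=0$,
and so $\alpha_t$ divides $LL_e(m)(\one)$. By Theorem \ref{abe}\,a) these are the coordinates of
$m_y$. Thus $\psi_t$ is well defined.

It is clearly natural and surjective, and it kills $\Delta_M(v)$ because $tv\not\le v$. Let $\iota_t$
be its transpose over $R/\alpha_t$. It is natural because $*$ is a duality, and split injective
because it is dual to a surjection of free modules. Finally, $\psi_t(\Delta_M(v))=0$ means that the
image of $\iota_t$ is orthogonal to $\Delta_M(v)$ modulo $\alpha_t$.
\end{dem}

Specializing and composing the maps $\iota_t$, we obtain embeddings
\begin{equation}\label{monotone}
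\Delta(u)_\Bbbk[l(u)-l(v)]\hookrightarrow\Delta(v)_\Bbbk\qquad\text{for } v\le u\in W_0.
\end{equation}
In particular $c=1$ in \eqref{degree} whenever $x\le z$.

Following \cite{HR}, for a root $\alpha$ we consider $\Delta_M^\alpha(v)=\Delta_M(v)\cap\alpha\nabla_M(v)$.
It contains $\alpha\Delta_M(v)$ and so has full rank. What can be compared with a smaller cell module
is therefore its quotient by $\alpha\Delta_M(v)$, or its image in $\Delta_M(v)_\Bbbk$.

\begin{theorem}\label{radical}
Let $T_\alpha(v)=\{t\in T(v)\mid\alpha_t\in\Bbbk\alpha\}$.
\begin{description}
\item[a)] If $T_\alpha(v)=\emptyset$, then $\Delta_M^\alpha(v)=\alpha\Delta_M(v)$.
\item[b)] If $T_\alpha(v)=\{t\}$, then $\iota_t$ is an isomorphism
\[
\bigl(\Delta_M(tv)/\alpha\bigr)[l(tv)-l(v)]\cong\Delta_M^\alpha(v)/\alpha\Delta_M(v).
\]
It identifies $\Delta_M(tv)_\Bbbk[l(tv)-l(v)]$ with the image of $\Delta_M^\alpha(v)$ in $\Delta_M(v)_\Bbbk$.
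\item[c)] If $|T_\alpha(v)|\ge2$, then $\Delta^\alpha(v)/\alpha\Delta(v)$ has larger rank over
$R/\alpha$ than $\Delta(tv)/\alpha$, for each $t\in T_\alpha(v)$.
\end{description}
\end{theorem}
\begin{dem}
The module $K=\Delta_M^\alpha(v)/\alpha\Delta_M(v)$ is the kernel of
$\Delta_M(v)/\alpha\to\nabla_M(v)/\alpha$. It is torsion free over $R/\alpha$, and its rank is at most
the exponent of $\alpha$ in the determinant, which is $\sum_{t\in T_\alpha(v)}\rk\Delta_M(tv)$ by
Corollary \ref{det}. For each $t\in T_\alpha(v)$ it contains the image of $\iota_t$ as a direct
summand. This proves \textbf{a)} and \textbf{b)}, where the last claim uses that $\iota_t$ splits.

For \textbf{c)} it is enough to find $t'\in T_\alpha(v)$ with
$\operatorname{im}\iota_{t'}\not\subseteq\operatorname{im}\iota_t$. Let $W'$ be as in Lemma
\ref{local} for $\p=(\alpha)$, and transport its Bruhat order to an order $\le'$ on $W'v$ by means of
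the distinguished element. At least two of the elements $t'v$ with $t'\in T_\alpha(v)$ cover $v$ in
this order. Indeed, if one of them does not cover $v$, then it lies above two covers, and these belong
to $W_0$. Choose such a cover $u=t'v\ne tv$. Then $tv\not\le'u$.

By Lemma \ref{local}, $R_\p\otimes_RB_{\un u}$ has a summand with support $\{y\mid y\le'u\}$.
Multiplying the projection onto it by a suitable $f\in R\setminus\p$ gives an element of $\A$. This
element kills $\Delta(tv)$ and acts on $\Delta_{B_{\un u}}(u)\cong R$ as multiplication by $f$. So it
kills $\operatorname{im}\iota_t$ but not $\operatorname{im}\iota_{t'}$.
\end{dem}

\section{Graded Jantzen filtrations and sum formulas}\label{jantzen}

Fix $\gamma\in\h$ which is \emph{regular}, that is $\alpha_t(\gamma)\ne0$ for all $t\in T_0$. Such
elements exist if $\Bbbk$ is infinite. Make $\Bbbk[\x]$, with $\deg\x=2$, into a graded $R$-algebra by
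$\lambda\mapsto\lambda(\gamma)\x$ for $\lambda\in\h^*$, and write $X_\gamma=\Bbbk[\x]\otimes_RX$. By
Corollary \ref{det} we have $\Delta_M(v)_\gamma\subseteq\nabla_M(v)_\gamma$. The \emph{Jantzen
filtration} consists of the graded submodules
\begin{equation}
J_M^k(v)=\text{the image of }\ \Delta_M(v)_\gamma\cap\x^k\nabla_M(v)_\gamma\ \text{ in }\Delta_M(v)_\Bbbk.
\end{equation}
The filtration of \cite{HR} is the case where $\gamma$ takes the value $1$ on both simple roots. Since
$\Delta(v)_\Bbbk/J^1(v)=L(v)$, we have
\begin{equation}\label{first}
J^1_{B_z}(v)=\Delta_{B_z}(v)_\Bbbk\qquad\text{for } z\ne v.
\end{equation}

\begin{theorem}\label{sum}
The finite dimensional graded $\A$-module $C=\nabla(v)_\gamma/\Delta(v)_\gamma$ has a filtration with
the subquotients $J^k(v)[-2k]$, $k>0$, and a filtration with the subquotients
$\Delta^{(t)}(tv)_\Bbbk[-1]$, $t\in T(v)$. Consequently
\begin{equation}\label{mainformula}
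\sum_{k>0}\cl{J^k(v)[1-2k]}=\sum_{t\in T(v)}\cl{\Delta^{(t)}(tv)_\Bbbk}.
\end{equation}
\end{theorem}
\begin{dem}
Let $C_k=\{c\in\nabla(v)_\gamma\mid\x^kc\in\Delta(v)_\gamma\}$. Then $C_0=\Delta(v)_\gamma$, and
$C_k=\nabla(v)_\gamma$ for large $k$. The map $c\mapsto\x^kc \bmod\x\Delta(v)_\gamma$ is a surjection
$C_k\to J^k(v)$ of degree $2k$ with kernel $C_{k-1}$. This gives the first filtration.

The determinant of the $i$'th inclusion in Theorem \ref{wall} is a power of $\alpha_{t_i}$, which
becomes a nonzero multiple of $\x$. So the inclusions remain injective over $\Bbbk[\x]$. For
$t=t_i\in T(v)$ the cokernel becomes $\Delta^{(t)}(tv)_\Bbbk[-1]$. This gives the second filtration,
and \eqref{mainformula} follows from the Jordan--H\"older theorem.
\end{dem}

Let $\widetilde R_{v,u}$ be defined by $R_{v,u}(q^2)=q^{l(u)-l(v)}\widetilde R_{v,u}(q-q^{-1})$, where
$R_{v,u}$ is the Kazhdan--Lusztig $R$-polynomial. By a theorem of Dyer, see \cite{Dy2} or
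\cite[Theorem 5.3.4]{BB}, the coefficient of $Y^r$ in $\widetilde R_{v,u}(Y)$ counts the length
increasing paths with $r$ edges from $v$ to $u$ in the Bruhat graph whose labels increase in a given
reflection order.

\begin{corollary}\label{rpoly}
For every realization and every regular $\gamma$ we have
\[
\sum_{k>0}\cl{J^k(v)[1-2k]}=\sum_{v<u\in W_0}\frac{\widetilde R_{v,u}(q^{-1}-q)}{q^{-1}-q}\,\cl{\Delta(u)_\Bbbk}.
\]
\end{corollary}
\begin{dem}
Take Hilbert series in Theorem \ref{wall} for each $M=B_z$. This shows that
$\cl{\Delta^{(i)}(x)_\Bbbk}-\cl{\Delta^{(i-1)}(x)_\Bbbk}$ equals
$(q^{-1}-q)\cl{\Delta^{(i-1)}(t_ix)_\Bbbk}$ if $t_i\in T(x)$, and zero otherwise. By iteration, the
right hand side of \eqref{mainformula} is the sum of $(q^{-1}-q)^{r-1}\cl{\Delta(u)_\Bbbk}$ over all paths
\[
v<t_{i_1}v<t_{i_2}t_{i_1}v<\cdots<t_{i_r}\cdots t_{i_1}v=u\in W_0\qquad\text{with } r\ge1,\ i_1>\cdots>i_r.
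\]
The reverse of a reflection order is a reflection order, so Dyer's theorem applies.
\end{dem}

Let us illustrate the role of the shifts $[1-2k]$ in type $\tilde A_1$, with $M=B_{ss's}$, the product
of three generators, and $v=s$. The cell module has graded rank $1+q^2$. Its light leaf of degree zero
has norm $-2$, and the determinant is a product of two roots. If $2\neq0$ in $\Bbbk$, then $J^1=J^2$
has graded dimension $q^2$ and $J^3=0$. In characteristic $2$ we have instead $\dim_qJ^1=1+q^2$ and
$J^2=0$. The unshifted sums are $2q^2$ and $1+q^2$, so they have no expression in terms of cell
modules that is independent of the field. The shifted sum is $q+q^{-1}$ in both cases.

\medskip
We now turn to the error in the unshifted formula \eqref{old}, that is
\begin{equation}\label{error}
E(v)=\sum_{t\in T(v)}\cl{\Delta(tv)_\Bbbk[l(tv)-l(v)]}-\sum_{k>0}\cl{J^k(v)}.
\end{equation}

\begin{theorem}\label{positive}
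Suppose that the roots $\alpha_t$, $t\in T(v)$, are pairwise non-proportional, or that $\h$ is the
reduction of a realization over a complete discrete valuation ring with this property. Then
$E(v)=(q^2-1)\cl X$ for a graded $\A_\Bbbk$-module $X$.
\end{theorem}
\begin{dem}
Fix $z\in W_0$ and $j\in\mathbb Z$, and put $D=\Delta_{B_z}(v)$ and $D'=\nabla_{B_z}(v)$. Let
$F\subseteq D$ be generated by the elements of degree at most $j$. It is free, say of rank $r$. Let
$\omega$ generate $\bigwedge^rF\subseteq\bigwedge^rD'$. For $t\in T(v)$, let $n_t$ be the number of
elements of degree at most $j$ in a homogeneous basis of $\Delta_{B_z}(tv)[l(tv)-l(v)]$. By Theorem
\ref{embedding}, homogeneous lifts of their images under $\iota_t$ lie in $\alpha_tD'$ and form part of
a basis of $F$. So $\alpha_t^{n_t}$ divides $\omega$. If the roots are pairwise non-proportional, then
\begin{equation}\label{divides}
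\omega\in\Bigl(\prod_{t\in T(v)}\alpha_t^{n_t}\Bigr)\textstyle\bigwedge^rD'.
\end{equation}
Under the second hypothesis, the bases of Theorem \ref{abe} are compatible with reduction, and
$\varepsilon_z$ lifts by completeness. The same argument then proves \eqref{divides} over the
valuation ring, since its polynomial ring is factorial and graded local, and we reduce.

By the graded Smith normal form there is a homogeneous basis $(a_i)$ of $D_\gamma$ and there are
integers $k_i\ge0$ such that $(\x^{-k_i}a_i)$ is a basis of $D'_\gamma$. The images of the $a_i$ with
$k_i\ge k$ form a basis of $J_{B_z}^k(v)$, so $\sum_{k>0}\dim_qJ^k_{B_z}(v)=\sum_ik_iq^{\deg a_i}$. The
$a_i$ of degree at most $j$ form a basis of $F_\gamma$. Hence \eqref{divides} gives
\[
\sum_{t\in T(v)}n_t\le\sum_{\deg a_i\le j}k_i,
\]
with equality for large $j$ by Corollary \ref{det}. In other words, if $\sum_ic_iq^i$ is the
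coefficient of $\cl{L(z)}$ in $E(v)$, then the partial sums $\sum_{i\le j}c_i$ are at most zero and
vanish for large $j$. By \eqref{degree}, only exponents of one parity occur. The quotient of
$\sum_ic_iq^i$ by $q^2-1$ has the coefficient $-\sum_{i\le j}c_i$ at each $q^j$ of that parity, and so
it lies in $\mathbb N[q,q^{-1}]$.
\end{dem}

\section{Characterization of the unshifted formula in terms of the Bruhat order}\label{bruhat}

We call the form on a cell module \emph{diagonalizable} if there are homogeneous $R$-bases $(a_i)$
and $(b_i)$ with $\langle a_i,b_j\rangle=0$ for $i\ne j$. Equivalently, the inclusion into the dual is
a direct sum of inclusions of graded free modules of rank one. The bases constructed in \cite{HR} are
of this kind.

\begin{theorem}\label{char}
Let $v\in W_0$ and let $\gamma$ be regular. Consider the following conditions, where $u$ and $z$ run
over all elements of $W_0$ with $v\le u\le z$.
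\begin{description}
\item[a)] $E(u)=0$ for all $u$, that is, \eqref{old} holds at all $u$.
\item[b)] $\Delta(v)_\Bbbk$ is multiplicity free as an ungraded module.
\item[c)] The form on $\Delta_{B_{\un z}}(u)$ is diagonalizable for all $u$ and $z$.
\item[d)] $|T(u,z)|=l(z)-l(u)$ for all $u$ and $z$.
\end{description}
Then \textbf{a)} and \textbf{b)} are equivalent and imply \textbf{c)} and \textbf{d)}. If the roots
$\alpha_t$, $t\in T_0$, are pairwise non-proportional, all four conditions are equivalent.

When \textbf{b)} holds, the diagonal entries in \textbf{c)} can be taken to be products
$\prod_{t\in T(u,y)}\alpha_t$ with $y\le z$. Moreover, for every regular $\gamma$, the module $J^k(u)$
is the sum of the images \eqref{monotone} of the $\Delta(y)_\Bbbk[k]$ with $u\le y\in W_0$ and $l(y)=l(u)+k$.
\end{theorem}

Condition d) is the Carrell--Peterson condition \cite{Ca}. Its equivalence with multiplicity one is
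known for Kazhdan--Lusztig polynomials and, by work of Fiebig \cite{Fi2}, for sheaves on moment
graphs. We include a proof in our setting.

\medskip
\begin{dem}
Write $d=l(z)-l(u)$. By \eqref{monotone}, condition \textbf{b)} says that $h_{u,z}=q^d$ for all $u$ and $z$.

Assume \textbf{b)}. By Corollary \ref{det}, the inclusion $\Delta_{B_z}(u)\subseteq\nabla_{B_z}(u)$ is
the map $R[d]\to R[-d]$ given by $\prod_{t\in T(u,z)}\alpha_t$. Comparing degrees gives \textbf{d)},
and Theorem \ref{abe}\,d) gives \textbf{c)} with the stated entries. Furthermore $J^k_{B_z}(u)\ne0$
exactly when $k\le d$. So $\cl{L(z)}$ has the coefficient $dq^d$ in both sums of \eqref{error}, which
proves \textbf{a)}. It also follows that $J^k(u)$ and the stated sum of images have the same
composition factors. Being submodules of a multiplicity free module, they are equal.

Assume \textbf{a)}. We fix $z$ and show $h_{u,z}=q^d$ by descending induction on $u$, the case $u=z$
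being clear. For $u<z$, the coefficient of $\cl{L(z)}$ in the first sum of $E(u)$ is $|T(u,z)|q^d$ by
induction. By \eqref{first}, its coefficient in the second sum lies in $h_{u,z}+\mathbb N[q,q^{-1}]$.
So $h_{u,z}$ is a multiple of $q^d$, and \eqref{degree} gives $h_{u,z}=q^d$.

\medskip
From now on let the roots be pairwise non-proportional. Assume \textbf{c)}, let $M=B_{\un z}$, and put
$f_i=\langle a_i,b_i\rangle$. By Corollary \ref{det}, each $f_i$ is, up to a scalar, a product of roots
$\alpha_t$ with $t\in T(u)$, say of $k_i$ of them. By Theorem \ref{radical}\,b), the $a_i$ with
$\alpha_t\mid f_i$ give a basis of the image of $\iota_t$. Their number is thus the exponent of
$\alpha_t$ in $\prod_if_i$, so every $f_i$ is squarefree. Both sums in $E(u)$ therefore have graded
dimension $\sum_ik_iq^{\deg a_i}$ at $M$. This holds for all $z$, and Theorem \ref{abe}\,d) gives $E(u)=0$.

Finally assume \textbf{d)}. We use descending induction on $u$ again, with $M=B_z$ and $u<z$. By
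induction the determinant of $\Delta_M(u)\subseteq\nabla_M(u)$ is $f=\prod_{t\in T(u,z)}\alpha_t$, which
has $d$ factors. Hence $\sum_{k>0}\dim J_M^k(u)=d$. Pick $t\in T(u,z)$. The target of $\psi_t$ is
$(R/\alpha_t)[-d]$, so there is $n\in\nabla_M(u)$ of degree $-d$ with $\psi_t(n)=1$. The element $a=fn$
has degree $d$ and lies in $\Delta_M^{\alpha_t}(u)$. It does not lie in $\alpha_t\Delta_M(u)$, since
$\psi_t(a/\alpha_t)\ne0$. By Theorem \ref{radical}\,b) it generates the image of $\iota_t$, which is a
direct summand isomorphic to $(R/\alpha_t)[d]$. So $a$ has nonzero image in $\Delta_M(u)_\Bbbk$, and
this image belongs to $J^d_M(u)$. It follows that $\dim J^1_M(u)=1$, and \eqref{first} completes the induction.
\end{dem}

\begin{corollary}
\begin{description}
\item[a)] Suppose that every component of the Coxeter graph has at most two vertices, and that distinct
reflections have non-proportional roots. Then \eqref{old} holds for all $W_0$, all $v\in W_0$ and all
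regular $\gamma$.
\item[b)] Suppose that some component has at least three vertices. Choose distinct $s,s',s''\in S$ with
$m_{ss'},m_{ss''}\ge3$, and suppose that $z=ss's''s\in W_0$. Then \eqref{old} fails at $v=s$, for every
field, every realization and every regular $\gamma$.
\end{description}
\end{corollary}
\begin{dem}
In rank at most two, the elements $tu$ with $t\in T(u,z)$ are those $y\in[u,z]$ for which $l(y)-l(u)$
is odd, and there are $l(z)-l(u)$ of them. Both numbers are additive over direct products. So
\textbf{a)} follows from Theorem \ref{char}.

In \textbf{b)} we have $l(z)=4$, and the four distinct elements $ss'$, $s's$, $ss''$, $s''s$ cover $s$
and lie below $z$. By \eqref{monotone}, the coefficient of $q^3\cl{L(z)}$ on the right of \eqref{old}
is at least $4$. By \eqref{degree}, $\Delta_{B_z}(s)_\Bbbk$ is one-dimensional in degree $3$, and
$\nabla_{B_z}(s)_\gamma$ vanishes in degrees below $-3$. Hence $J^k_{B_z}(s)$ is zero in degree $3$
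for $k>3$, and the coefficient on the left is at most $3$.
\end{dem}

\end{document}
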